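\documentclass[aps,prd,10pt,nofootinbib,letterpaper,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Bounding the scalar mass in a near-conformal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light $0^{++}$ isosinglet scalar is central to many composite Higgs models. In the $SU(3)$ system with four light and six heavy flavors, such a state has been inferred from the agreement of pseudoscalar data with dilaton chiral perturbation theory. That comparison assumes the scalar and leaves its mass undetermined. In this work we derive an upper bound on the $0^{++}$ mass from positivity of the measure, Euclidean invariance, and unitarity, without an effective theory. The inputs are the variance and the mass dependence of one gluonic observable, together with connected meson susceptibilities. A stronger form of the bound applies when the scalar is a resonance. Combined with hyperscaling it gives a quantitative Goldstone theorem: pseudoscalars that are parametrically light and obey the Gell-Mann--Oakes--Renner relation up to a bounded factor are accompanied by a parametrically light scalar. The mass formula of the dilaton effective theory becomes an inequality in which the unknown dilaton decay constant is replaced by a measurable quantity. We show that the bound is optimal and that it approaches the exact mass when a dilaton pole dominates. Its numerical evaluation for the 4+6 system requires additional measurements and is not attempted.
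\end{abstract}
\maketitle

\section{Introduction}

The Higgs boson \cite{Aad,CMS} is much lighter than the resonances expected from a new strong interaction. If it is composite, the underlying dynamics must account for this hierarchy, and gauge theories close to a conformal infrared fixed point (IRFP) are natural candidates \cite{Yamawaki,Luty,Contino}. Lattice calculations with eight and twelve fundamental flavors do find a $0^{++}$ state with a mass comparable to that of the pseudoscalars \cite{KMI12,LSD8,KMI25}. Measuring this mass is expensive, because the isosinglet correlator has a noisy disconnected part that must be followed to large distances.

Mass-split systems \cite{Brower,HRW} realize near-conformal dynamics by giving $N_h$ flavors of an infrared conformal theory a mass $m_h$ and the other $N_\ell$ flavors a smaller mass $m_\ell$. A hadronic quantity of dimension one then obeys hyperscaling,
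\begin{align}
M_H=\Lambda_H\,\Phi_H(q),\quad \Lambda_H\propto m_h^{1/y_m},\quad q=m_\ell/m_h,
\label{eq:hyper}
\end{align}
where $y_m=1+\gamma_m^\star$. The Lattice Strong Dynamics (LSD) collaboration observed this behavior in the $SU(3)$ system with $4+6$ flavors and obtained $y_m=1.47(5)$ \cite{LSD}. A later study of the ten-flavor theory at stronger coupling found an IRFP with $y_m\simeq1.6$ \cite{HNSSW}. Reference \cite{LSD} also showed that the light pseudoscalar mass and decay constant satisfy two relations of dilaton chiral perturbation theory (dChPT) \cite{GS16,AIP17,GS18,GNS}, and took this as evidence for a light $0^{++}$.

That inference is indirect. The effective theory has since been extended to next-to-leading order \cite{FGS}, applied on both sides of the conformal sill \cite{AIP25}, and confronted with different scenarios for the sill \cite{GS26}, but its Lagrangian contains a light scalar by construction. Mass formulas based on the scale Ward identity \cite{MY,KMI25} assume that a scalar pole dominates and contain its unknown decay constant. The standard QCD inequalities \cite{Weingarten,NL} need no such assumption, but they bound nonsinglet masses from below.

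Here we replace the inference by an inequality. Let $O$ be a gluonic observable supported in a ball of radius $R$. Let $v$ be its variance, $\Gamma$ its response to a logarithmic change of the fermion masses, and $X$ the corresponding disconnected chiral susceptibility, which we express through connected correlators. The lowest energy $M_\sigma$ in the isosinglet $0^{++}$ channel satisfies
\begin{align}
\frac1{M_\sigma}\ \ge\ \frac1{M_*}-\frac{R}{\sqrt8},\qquad
M_*\equiv\frac{2\pi R\sqrt{Xv}}{|\Gamma|}.
\label{eq:main}
\end{align}
Neither a dilaton, nor a potential, nor pole dominance is assumed. We also obtain the optimal dependence on $M_\sigma R$ and a lower bound on the spectral weight of the light states.

Bounding a gap by a Schwarz inequality and locality is an old strategy for Goldstone theorems \cite{Wagner,KRS}. Our first step is the Cram\'er--Rao inequality of statistics, and a different link between Fisher information and Goldstone bosons is discussed in Ref.~\cite{ChenGreen}. Our second step extends the solution of Tur\'an's problem for the ball \cite{Siegel,Gorbachev,KR} from positive definite functions of compact support to correlators with a massive tail. It uses finite propagation speed in the manner of Ref.~\cite{CGT}. To our knowledge this extension and the resulting bound on the scalar mass are new.

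We first specify the setup and derive the bound. We then combine it with hyperscaling, compare with dChPT, and show that it cannot be improved under the same assumptions. The work is analytical, and we report neither new simulations nor a new value of $y_m$.

\section{Lattice setup}

We start from a periodic box of four-volume $\Omega$ and a fermion formulation with exact chiral symmetry. The gauge fields have the weight
\begin{align}
e^{-S_g}\,\det(D+m_\ell)^{N_\ell}\,\det(D+m_h)^{N_h},
\label{eq:weight}
\end{align}
where $D$ is anti-Hermitian and anticommutes with $\gamma_5$. For overlap fermions, or domain wall fermions with an infinite fifth dimension, $D$ is the chirally symmetric effective operator, and mass independent factors are absorbed in $S_g$. The masses are positive and $N_\ell$, $N_h$ are even, so that \eq{eq:weight} defines a probability measure. A system with degenerate masses is included as a special case.

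An observable of radius $R$ is a real, gauge invariant function $O$ of the gauge field in the ball $|x|\le R$, with no explicit dependence on the masses. An example is the energy density $t^2E(t)$ at the center of the ball, computed with a gradient flow \cite{Luscher} that uses only the plaquettes inside the ball. We take $O$ to be invariant under rotations, reflections, and charge conjugation. Averaging over these transformations preserves the mean and does not increase the variance, so this is no restriction. Denoting the translates of $O$ by $O(x)$, we define
\begin{align}
G(x)&=\vev{O(x)O(0)}-\vev O^2,\nonumber\\
v&=G(0),\qquad \chi=\int d^4x\,G(x).
\end{align}

We make two assumptions, both standard for QCD inequalities.

(i) The infinite volume and continuum limits of the quantities considered exist and commute with mass derivatives. In the limit, $G$ is $O(4)$ invariant, continuous, and integrable.

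(ii) The continuum theory is unitary, i.e.~reflection positive \cite{OS}.

Since $G$ is a covariance in a probability measure, its Fourier transform $\widetilde G(|p|)$ is nonnegative. Two balls separated by a time $|\tau|>2R$ lie on opposite sides of a time slice. Assumption (ii) therefore gives
\begin{align}
C(\tau)\equiv\int d^3x\,G(\vec x,\tau)=\int d\rho(\mu)\,\frac{e^{-\mu|\tau|}}{2\mu}
\label{eq:spectral}
\end{align}
for $|\tau|>2R$, with a positive measure $\rho$. Only isosinglet $0^{++}$ states contribute, so $\rho$ is supported on $\mu\ge M_\sigma$. A particle that adds $Z/(p^2+\mu^2)$ to $\widetilde G$ has weight $Z$ in $\rho$. No spectral representation is assumed for $|\tau|\le2R$.

We vary the masses along
\begin{align}
\partial=\sum_{i=\ell,h}c_i\,m_i\frac{\partial}{\partial m_i}
\end{align}
with arbitrary real $c_i$. Acting on the logarithm of \eq{eq:weight}, this derivative gives $S=\sum_ic_iN_im_iT_i$, where $T_i=\Tr(D+m_i)^{-1}$. The response and the disconnected susceptibility in \eq{eq:main} are
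\begin{align}
\Gamma=\partial\vev O,\qquad X=\Var(S)/\Omega .
\end{align}
We consider observables with $\Gamma\ne0$. Translation invariance gives $\Gamma=\Cov(\int d^4x\,O(x),S)/\Omega$, and the Schwarz inequality yields
\begin{align}
\Gamma^2\le\chi\,X .
\label{eq:CS}
\end{align}

The quantity $X$ can be obtained without a disconnected correlator. The integrated nonsinglet pseudoscalar and scalar correlators are
\begin{align}
\chi_{P,i}&=\vev{\Tr(m_i^2-D^2)^{-1}}/\Omega,\nonumber\\
\chi_{S,i}&=-\vev{\Tr(D+m_i)^{-2}}/\Omega .
\end{align}
The nonzero eigenvalues of $D$ come in pairs $\pm i\lambda$, which implies the Ward identity $\vev{T_i}/\Omega=m_i\chi_{P,i}$. Applying $\partial$ to it, we find
\begin{align}
c_im_i\chi_{S,i}+\frac{\Cov(T_i,S)}{\Omega}=c_im_i\chi_{P,i}+m_i\,\partial\chi_{P,i}.
\end{align}
Multiplying by $c_iN_im_i$ and summing over $i$ gives
\begin{align}
X=\sum_i c_iN_im_i^2\left[\partial\chi_{P,i}+c_i(\chi_{P,i}-\chi_{S,i})\right].
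\label{eq:X}
\end{align}
The mass independent cutoff term common to $\chi_{P,i}$ and $\chi_{S,i}$ cancels. This is the reason for using the Schwarz inequality after the fermions have been integrated out. The same inequality for the operator $\bar\psi\psi$ would involve the full isosinglet susceptibility, which is power divergent.

\section{Spectral bound}

Equation (\ref{eq:CS}) shows that a large response requires a large susceptibility $\chi$. We now show that a large $\chi$ requires light states. For every $M>0$,
\begin{align}
\chi\ \le\ V(M,R)\,v+\chi_{<M},\qquad
\chi_{<M}\equiv\int_{\mu<M}\frac{d\rho(\mu)}{\mu^2},
\label{eq:lemma}
\end{align}
where
\begin{align}
V(M,R)=\frac{\pi^2R^4}{2}\,\frac{K_3(MR)}{K_1(MR)} .
\label{eq:V}
\end{align}
Here and below $K_n$ and $I_n$ are modified Bessel functions.

To derive \eq{eq:lemma} we compare wave propagation in $\mathbb R^4$ with propagation in a ball whose surface carries an extra weight. Fix $\epsilon>0$, let $B$ be the ball of radius $R'=R+\epsilon$, and set
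\begin{align}
\kappa=\frac{K_2(MR')}{M\,K_1(MR')} .
\end{align}
Complete the smooth radial functions on $B$ in the norm
\begin{align}
\|\psi\|^2=\int_Bd^4x\,\psi^2+2\pi^2R'^3\kappa\,\psi(R')^2 .
\end{align}
In this space the form $\int_B(\nabla\psi)^2$, defined on radial functions with square integrable gradient, is closed. It defines a nonnegative self-adjoint operator $A'$, which acts as $-\nabla^2$ on smooth functions that vanish near the surface. The constant function is a zero mode of $A'$. From $K_3(z)=K_1(z)+4K_2(z)/z$ we obtain
\begin{align}
\|1\|^2=\tfrac12\pi^2R'^4+2\pi^2R'^3\kappa=V(M,R')\equiv V' .
\label{eq:Vprime}
\end{align}

Let $A=-\nabla^2$ on $L^2(\mathbb R^4)$. Choose a smooth radial function $f\ge0$ with unit integral and support in $|x|<\epsilon$, and define the bounded even function
\begin{align}
w(\tau)=\big(f,\cos(\tau\sqrt{A'})f\big)-\big(f,\cos(\tau\sqrt A)f\big).
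\end{align}
The free wave $u_\tau=\cos(\tau\sqrt A)f$ travels with unit speed, so for $|\tau|\le R$ it vanishes near the surface of $B$. In that interval it also solves $\partial_\tau^2u=-A'u$ with the same initial data, and by uniqueness it equals $\cos(\tau\sqrt{A'})f$. By the double angle formula, both terms of $w(2\tau)$ are then equal to $2\|u_\tau\|^2-\|f\|^2$. Hence
\begin{align}
w(\tau)=0\quad\text{for}\quad|\tau|\le2R .
\label{eq:w0}
\end{align}

We evaluate $J=\int d\tau\,C(\tau)w(\tau)$ in two ways. First, $\int d\tau\,C(\tau)\cos p\tau=\widetilde G(p)$, so that
\begin{align}
J=\big(f,\widetilde G(\sqrt{A'})f\big)-\big(f,\widetilde G(\sqrt A)f\big)\ \ge\ \frac{\chi}{V'}-v .
\label{eq:Jlower}
\end{align}
Both estimates use $\widetilde G\ge0$. In the first term we kept only the zero mode, for which $\widetilde G(0)=\chi$ and $(f,1)=1$. In the second we used $|\widetilde f(p)|\le1$ and $\int d^4p\,\widetilde G/(2\pi)^4=v$.

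Second, \eq{eq:w0} allows us to insert \eq{eq:spectral} wherever $w$ is nonzero. The integrals can be exchanged because $w$ is bounded, $\rho$ is positive, and $C$ is integrable. This gives
\begin{align}
J=\int d\rho(\mu)\Big[&\big(f,(A'+\mu^2)^{-1}f\big)\nonumber\\
&-\big(f,(A+\mu^2)^{-1}f\big)\Big].
\label{eq:Jres}
\end{align}
The bracket can be computed from the free propagator and the regular radial solution,
\begin{align}
\Delta_\mu(r)=\frac{\mu K_1(\mu r)}{4\pi^2r},\qquad j_\mu(r)=\frac{2I_1(\mu r)}{\mu r}.
\end{align}
Outside the support of $f$ we have $\Delta_\mu*f=a_\mu\Delta_\mu$, with $a_\mu=\int d^4x\,fj_\mu$. The function $\psi=(A'+\mu^2)^{-1}f$ solves $(-\nabla^2+\mu^2)\psi=f$ in $B$ with the boundary condition
\begin{align}
\frac{d\psi}{dr}(R')+\kappa\mu^2\psi(R')=0 .
\end{align}
It follows that $\psi=\Delta_\mu*f+a_\mu b_\mu j_\mu$, where
\begin{align}
b_\mu=\frac{\mu^2}{8\pi^2}\,\frac{K_2(z)-\kappa\mu K_1(z)}{I_2(z)+\kappa\mu I_1(z)},\qquad z=\mu R' .
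\end{align}
The bracket in \eq{eq:Jres} is therefore $a_\mu^2b_\mu$.

By the choice of $\kappa$, $b_M=0$. The function $K_2/(zK_1)=2/z^2+K_0/(zK_1)$ is decreasing, because
\begin{align}
\frac{d}{dz}\frac{K_0}{zK_1}=\frac{K_0^2-K_1^2}{zK_1^2}<0 .
\end{align}
Thus $b_\mu\le0$ for all $\mu\ge M$. For $\mu<M$ we use $K_2\le2/z^2$, $I_1\ge z/2$, and $I_2\ge z^2/8$, which together with \eq{eq:Vprime} give
\begin{align}
b_\mu\le\frac{\mu^2}{8\pi^2}\,\frac{2/z^2}{z^2/8+\kappa\mu z/2}=\frac1{\mu^2V'} .
\end{align}
In this range we also have $a_\mu\le j_M(\epsilon)$. Consequently
\begin{align}
J\le j_M(\epsilon)^2\,\chi_{<M}/V' .
\end{align}
Combining this with \eq{eq:Jlower} and letting $\epsilon\to0$ proves \eq{eq:lemma}.

Equations (\ref{eq:CS}) and (\ref{eq:lemma}) give our central result: for every $M>0$,
\begin{align}
\int_{\mu<M}\frac{d\rho(\mu)}{\mu^2}\ \ge\ \frac{\Gamma^2}{X}-V(M,R)\,v .
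\label{eq:master}
\end{align}
At $M=M_\sigma$ the left-hand side vanishes. Since $\Gamma^2/X=4\pi^2R^2v/M_*^2$, we obtain
\begin{align}
\frac{K_3(M_\sigma R)}{K_1(M_\sigma R)}\ \ge\ \frac{8}{(M_*R)^2}.
\label{eq:sharp}
\end{align}
The ratio $K_3/K_1$ decreases from infinity to one, so \eq{eq:sharp} bounds $M_\sigma$ from above whenever $M_*R<\sqrt8$. Furthermore $K_3/K_1=1+4K_0/(zK_1)+8/z^2\le(1+\sqrt8/z)^2$, i.e.
\begin{align}
V(M,R)\le4\pi^2R^2\left(\frac1M+\frac R{\sqrt8}\right)^2 .
\label{eq:Vsimple}
\end{align}
This turns \eq{eq:sharp} into \eq{eq:main}.

The $0^{++}$ channel always contains two-particle states starting at $2M_{ps}$, where $M_{ps}$ is the light pseudoscalar mass. If the bound falls below this threshold, it establishes a scalar that cannot decay to pseudoscalars. Otherwise \eq{eq:master} still carries information. For $M_*R<2$ define
\begin{align}
M_{1/2}=\frac{\sqrt2\,M_*}{1-M_*R/2}.
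\end{align}
Equation (\ref{eq:Vsimple}) gives $V(M_{1/2},R)\,v\le\Gamma^2/(2X)\le\chi/2$, and \eq{eq:lemma} then implies
\begin{align}
\chi_{<M_{1/2}}\ \ge\ \frac\chi2\ \ge\ \frac{2\pi^2R^2v}{M_*^2}.
\label{eq:half}
\end{align}
States lighter than $M_{1/2}$ thus account for at least half of the gluonic susceptibility.

The usual gradient flow has tails and is not strictly confined to a ball. Such an observable $E$ can be used together with any approximation $O$ of radius $R$. The square root of a susceptibility obeys the triangle inequality, so that
\begin{align}
\frac{|\partial\vev E|}{\sqrt X}\le\sqrt{V(M_\sigma,R)\,v}+\sqrt{\chi_{E-O}},
\end{align}
where $\chi_{E-O}$ is the susceptibility of the difference.

\section{Hyperscaling}

So far we have not used the IRFP. The bound therefore also holds if the gauge coupling has not reached its fixed point value, as Ref.~\cite{HNSSW} indicates for the existing 4+6 ensembles. We now add hyperscaling as a third assumption, in the form that follows from the renormalization group \cite{DDZ,HRW}.

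(iii) For a family of dimensionless observables $O_R$ related by dilatations, $\vev{O_R}$ is a differentiable function of $R\Lambda_H$ and $q$. In addition $\chi_{P,i}=\chi_0+\bar\chi_{P,i}$, where $\chi_0$ is mass independent and $m_i^2\bar\chi_{P,i}/\Lambda_H^4$ depends only on $q$. We take $1<y_m<2$, which covers both lattice determinations.

For the flowed energy density, such a family is obtained by keeping $t/R^2$ fixed. We define
\begin{align}
f_O=\frac{1}{2\pi\sqrt v}\left|\frac{d\vev{O_R}}{dR}\right| .
\label{eq:fO}
\end{align}
This quantity has mass dimension one and is independent of the normalization of $O_R$. It involves only the one-point functions $\vev{O_R}$ and $\vev{O_R^2}$ on a single ensemble.

First we scale both masses together, $c_\ell=c_h=1$. Then $q$ is fixed and $\partial\ln\Lambda_H=1/y_m$, so that $\Gamma=(R/y_m)\,d\vev{O_R}/dR$ and $\partial\chi_{P,i}=(4/y_m-2)\bar\chi_{P,i}$. Equations (\ref{eq:main}) and (\ref{eq:X}) give
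\begin{align}
M_*&=y_m\sqrt X/f_O,\label{eq:Mtot}\\
X&=\sum_iN_im_i^2\Big[\Big(\frac4{y_m}-2\Big)\bar\chi_{P,i}+\chi_{P,i}-\chi_{S,i}\Big].
\label{eq:Xtot}
\end{align}
Let $M_i$ and $F_i$ be the mass and decay constant of the nonsinglet pseudoscalar made of flavors of type $i$, in the convention where $F\approx92$ MeV in QCD. Its pole contributes $F_i^2M_i^2/2$ to $m_i^2\bar\chi_{P,i}$ and nothing to $\chi_{S,i}$. Let $\xi$ be the ratio of $X$ to the value obtained by keeping only these poles in \eq{eq:Xtot}. Like the Gell-Mann--Oakes--Renner (GMOR) ratio \cite{GMOR,Patella,LSD8}, $\xi$ is a property of the nonsinglet channels and equals one when the pseudoscalar poles dominate. With this definition we have, without approximation,
\begin{align}
M_*^2=\xi\,\frac{y_m(4-y_m)}{2f_O^2}\sum_iN_iF_i^2M_i^2 .
\label{eq:MGMOR}
\end{align}
The factor $y_m(4-y_m)/2$ is $1.86$ for $y_m=1.47$ and $1.92$ for $y_m=1.6$. For degenerate masses and $\xi=1$, \eq{eq:MGMOR} has the form of the fermion mass term in the formula of Refs.~\cite{MY,KMI25}, with $f_O$ in place of the scalar decay constant. No scalar pole has been assumed in obtaining it.

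The variance can be eliminated as well. Suppose $0\le O_R\le1$. For example, $O_R$ may be one if the flowed energy density exceeds a fixed threshold and zero otherwise. At the IRFP the probability $\vev{O_R}$ would not depend on $R$. Suppose that in the massive theory it changes by an amount $p>0$ between two radii $R_1<R_2$. Since $v\le1/4$, the mean value theorem provides a radius between them with $f_O\ge p/[\pi(R_2-R_1)]$. At that radius
\begin{align}
M_*\le\frac{\pi(R_2-R_1)}{p}\Big[\xi\,\frac{y_m(4-y_m)}2\sum_iN_iF_i^2M_i^2\Big]^{1/2}.
\label{eq:Goldstone}
\end{align}

Equation (\ref{eq:Goldstone}) is a Goldstone theorem for scale symmetry. The radius $R_2$ is a distance at which the gauge field has visibly departed from scale invariance. Consider any family of systems in which $M_{ps}R_2\to0$, while $\xi$, $M_h/M_\ell$, and $\sqrt{N_i}\,F_i(R_2-R_1)/p$ stay bounded. Then $M_*\le k\,M_{ps}$ with a fixed constant $k$. Either there is a $0^{++}$ state below $2M_{ps}$, or $\mu\ge2M_{ps}$ on the support of $\rho$ and \eq{eq:half} gives
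\begin{align}
\int_{\mu<M_{1/2}}d\rho(\mu)\ \ge\ \frac{8\pi^2R^2v}{k^2}.
\label{eq:residue}
\end{align}
In the second case the normalized measure $\rho/(R^2v)$ retains a finite weight in an interval of $\mu R$ that shrinks to the origin. In the limit this is a massless scalar pole.

A nonresonant two-particle continuum cannot imitate this behavior. Pairs formed from $n$ degenerate pseudoscalars contribute
\begin{align}
d\rho=\frac{n}{32\pi^2}\sqrt{1-\frac{4M_{ps}^2}{\mu^2}}\;|\mathcal F(\mu^2)|^2\,d\mu^2,
\end{align}
where $\mathcal F$ is the form factor of $O$. Their weight below $M_{1/2}$ is at most $nM_{1/2}^2\max|\mathcal F|^2/(32\pi^2)$. To supply \eq{eq:residue}, the combination $n\max|\mathcal F|^2/(R^4v)$ would have to diverge at least like $(M_{ps}R)^{-2}$.

When only the light pseudoscalars are light, it is better to vary $m_\ell$ alone, $c_\ell=1$ and $c_h=0$. In analogy with the flow scale $\sqrt{8t_0}$, define $R_0$ by setting $\vev{O_{R_0}}$ to a reference value. Hyperscaling gives $1/R_0=\Lambda_H\Phi_O(q)$. Differentiating the defining condition, we find $\Gamma=\delta_O\,R\,d\vev{O_R}/dR$ at $R=R_0$, where $\delta_O=d\ln\Phi_O/d\ln q$. Therefore
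\begin{align}
M_*^2=\frac{N_\ell m_\ell^2}{\delta_O^2f_O^2}\left[m_\ell\frac{\partial\chi_{P,\ell}}{\partial m_\ell}+\chi_{P,\ell}-\chi_{S,\ell}\right].
\label{eq:Mlight}
\end{align}
The slope of a gluonic hyperscaling function thus limits the scalar mass. Ordinary chiral perturbation theory gives $\delta_O\propto q$ for $q\to0$. The factor $m_\ell^2$ in \eq{eq:Mlight} then cancels, in line with the expectation \cite{LSD} that the scalar decouples in the chiral limit.

\section{Low energy effective description}

At tree level the dilaton $\phi$ of dChPT has a canonical kinetic term and the potential $U(\phi)-N_\ell m_\ell\Sigma_0\,\phi^{4-y_m}$, with its minimum at $\phi=F_d$ \cite{GS16,AIP17}. The decay constant $F_{ps}\equiv F_\ell$ is proportional to $F_d$, and $F_{ps}^2M_{ps}^2=2m_\ell\Sigma_0F_d^{4-y_m}$. This gives the first relation tested in Ref.~\cite{LSD},
\begin{align}
M_{ps}^2=d_0\,m_\ell\,F_{ps}^{2-y_m},
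\label{eq:d0}
\end{align}
and a logarithmic choice of $U$ gives the second \cite{GNS}. Differentiating the minimum condition with respect to $\ln m_\ell$ yields, for any $U$,
\begin{align}
M_\sigma^2=\frac{(4-y_m)N_\ell F_{ps}^2M_{ps}^2}{2\,\delta_F\,F_d^2},\qquad
\delta_F=\frac{\partial\ln F_{ps}}{\partial\ln m_\ell}.
\label{eq:dChPT}
\end{align}
Throughout this section we take the dilaton to be the lightest $0^{++}$ state. Multiplying its kinetic term by a constant rescales $M_\sigma$ and leaves $F_{ps}$ and $M_{ps}$ unchanged at every fermion mass. The two tree level relations therefore place no bound on $M_\sigma$, however well they fit the data.

Equation (\ref{eq:Mlight}) supplies the missing information. For the comparison, assume that the light pseudoscalar pole dominates the nonsinglet susceptibilities and that \eq{eq:d0} holds. Then $\bar\chi_{P,\ell}=d_0F_{ps}^{4-y_m}/(2m_\ell)$, and
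\begin{align}
M_*^2=\frac{(4-y_m)\,\delta_F\,N_\ell F_{ps}^2M_{ps}^2}{2\,\delta_O^2\,f_O^2}.
\label{eq:compare}
\end{align}
If $\delta_O=\delta_F$, this is \eq{eq:dChPT} with $F_d$ replaced by $f_O$. Conversely, if leading order dChPT is valid, all hadronic scales follow $F_d$, so $\delta_O=\delta_F$ and $M_*/M_\sigma=F_d/f_O$. Equation (\ref{eq:main}) then constrains the low energy constant that the pseudoscalar data leave free,
\begin{align}
F_d\ \ge\ \frac{f_O}{1+M_\sigma R/\sqrt8}.
\end{align}

The free dilaton also shows that \eq{eq:sharp} is optimal for every value of $M_\sigma R$. Let $\sigma$ be a Gaussian field of mass $M_\sigma$, coupled linearly to the parameter being varied, so that $S=s\int d^4x\,\sigma$ with a constant $s$. This model has a positive measure and satisfies (i) and (ii). Define $h=1$ for $r\le R$ and $h=\Delta_{M_\sigma}(r)/\Delta_{M_\sigma}(R)$ for $r>R$. Then $\nu=(-\nabla^2+M_\sigma^2)h$ is a measure supported on the closed ball, and $O=\int\sigma\,d\nu$ has radius $R$. Gauss' theorem in the exterior gives
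\begin{align}
\int d^4x\,h=\frac{\pi^2R^4}2+\frac{2\pi^2R^3K_2(M_\sigma R)}{M_\sigma K_1(M_\sigma R)}=V,
\end{align}
with $V=V(M_\sigma,R)$. Hence $v=\int h\,d\nu=\int d\nu=M_\sigma^2V$, while $\Gamma=sV$ and $X=s^2/M_\sigma^2$. We find $\Gamma^2/X=Vv$, which is equality in \eq{eq:sharp}. No smaller function than \eq{eq:V} follows from positivity, Euclidean invariance, and unitarity.

Finally we show that the bound becomes a determination of $M_\sigma$ when a dilaton pole dominates. Suppose some observable $o$ of radius $l$ satisfies
\begin{align}
\widetilde G_o(p)\le\frac Z{p^2+M_\sigma^2}+Zl^2,\qquad
\frac{\Gamma^2}X\ge(1-\eta)\frac Z{M_\sigma^2}.
\end{align}
The first condition limits the background under the pole at all momenta. The second states that the pole accounts for $\Gamma^2/X$ up to a fraction $\eta<1$. For $R>2l$ let $O$ be the average of $o(x)$ over the shell $r_0\le|x|\le r_0+l$, with $r_0=R-2l$. This observable has radius $R$ and the same response $\Gamma$ as $o$. By Newton's theorem for the kernel $1/(4\pi^2x^2)$, the pole contributes at most $Z/(4\pi^2r_0^2)$ to its variance. The background contributes at most $Zl^2$ divided by the volume of the shell, which exceeds $2\pi^2r_0^3l$. Adding the two gives $v\le ZR/(4\pi^2r_0^3)$. Together with \eq{eq:main} we obtain
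\begin{align}
\frac1{1+M_\sigma R/\sqrt8}\ \le\ \frac{M_*}{M_\sigma}\ \le\ \frac{(1-2l/R)^{-3/2}}{\sqrt{1-\eta}} .
\end{align}
Both sides approach one for $\eta\ll1$ and $l\ll R\ll1/M_\sigma$.

\section{Conclusion}

We have derived an upper bound on the mass of the lightest isosinglet scalar in mass-split and mass-degenerate gauge theories, \eq{eq:sharp}, and a lower bound on the light spectral weight, \eq{eq:master}. Both rest on positivity of the measure and on the existence of a unitary, Euclidean invariant continuum limit. The mass bound is saturated by a free dilaton and approaches the true mass when a dilaton pole dominates.

With hyperscaling, and under the conditions stated below \eq{eq:Goldstone}, parametrically light pseudoscalars imply a parametrically light scalar. The connection between scaling behavior and a light $0^{++}$, which Ref.~\cite{LSD} drew from fits to dChPT, is thereby obtained without assuming the scalar.

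We have not obtained a number for the 4+6 system. Reference \cite{LSD} does not report the local variance or the nonsinglet susceptibilities, and it remains open whether the bound lies below $2M_{ps}$ at the simulated masses. These inputs can be measured on existing configurations, followed by the usual control of cutoff and volume effects. The eight- and twelve-flavor systems, where $M_\sigma$ is known, would show which observables come closest to saturating the bound.

\end{document}
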